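\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\epsilon{\varepsilon}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\newcommand{\overseg}[4][black]{%
  \draw[white,line width=3.5pt] (#2+0.1,#4)--(#3-0.1,#4);
  \draw[#1,thick] (#2,#4)--(#3,#4);}

\title[Links are strongly quasipositive up to concordance]{A short proof that links are
strongly quasipositive up to topological concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove the theorem of Borodzik and Feller that each topological concordance class of
links contains a strongly quasipositive link. The proof is one substitution rule, which
trades a negative band generator for fourteen positive ones.
\end{abstract}
\maketitle

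\section{Introduction}
\subsection{Statement of results}
Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of the braid group $B_n$, and put
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}
\qquad (1\le i<j\le n).
\]
An \emph{$n$-braid word} is a word $w$ in the \emph{positive letters} $\sigma_{i,j}$ and the
\emph{negative letters} $\sigma_{i,j}^{-1}$. Its closure is denoted by $\widehat w$. Links in
$S^3$ are smooth and oriented, and a link is \emph{strongly quasipositive} if it is the
closure of a word without negative letters. This note gives a short proof of the following
result.

\begin{theorem}[Borodzik--Feller \cite{BF}]\label{thm:main1}
Each topological concordance class of links contains a strongly quasipositive link.
\end{theorem}

We prove it in the stronger form found in \cite{BF}, which controls the fundamental group of
the concordance.

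\begin{theorem}[Borodzik--Feller \cite{BF}]\label{thm:main2}
For every $m$-component link $L$ there are a strongly quasipositive $m$-component link $L'$
and a locally flat oriented surface $A\subset S^3\times[0,1]$, with complement $X$, such that
\begin{enumerate}
\item[(i)] $A$ consists of $m$ disjoint annuli, each running from one end of
$S^3\times[0,1]$ to the other, and $\partial A=L\times\{0\}\sqcup(-L')\times\{1\}$;
\item[(ii)] inclusion induces an isomorphism $\pi_1(S^3\setminus L)\to\pi_1(X)$;
\item[(iii)] inclusion induces a surjection $\pi_1(S^3\setminus L')\to\pi_1(X)$.
\end{enumerate}
\end{theorem}

The proof is explicit. From an $n$-braid word for $L$ with $t$ negative letters it writes down
an $(n+13t)$-braid word for $L'$ with none.

\subsection{Context}
Rudolph \cite{RudolphI} realized all Seifert forms by strongly quasipositive links, by tying
trefoils into the negative bands of a surface. Borodzik and Feller showed that any non-trivial
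strongly quasipositive knot can take the place of the trefoil. They then chose one with
Alexander polynomial one and applied Freedman's theorem. We keep their strategy and their knot,
the Whitehead double of the trefoil.

What we simplify is the proof that the resulting link is strongly quasipositive, which is the
main part of \cite{BF}. The argument there needs the strong quasipositivity of the Whitehead
double \cite{RudolphSlice}. It then uses Rudolph's characterization of quasipositive surfaces
\cite{RudolphIII} to obtain a braid word for a zero-framed annulus. This word is normalized,
cut open with an extra twist, and spliced in between the old strands, which are renumbered.

Here those steps are replaced by a count of crossings and corners in one diagram, and no
theorem about quasipositive surfaces is used. The observation behind this is that a negative
band, pulled out to the right of the whole braid, is a flat U-turn. A grid diagram can be
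plugged into the turn directly, with no twist to correct and no change to any other letter.
We work out a single companion knot, since the theorem needs only one. The four-dimensional
step also becomes shorter: the concordance is a cylinder inside a neighborhood of Freedman's
disk, and its complement is the union of a product and the exterior of that disk.

Several ingredients are borrowed. Pictures made of posts and wires, and the count ``writhe
minus upper right corners'', are due to Rudolph \cite[Section~2]{RudolphIV}. The count is a
Thurston--Bennequin number \cite{BI}, and the doubling in Lemma~\ref{lem:grid} is a grid
version of the familiar Legendrian Whitehead double \cite{AM,RudolphContact}. We rederive the
little that we need from these sources. Our trefoil diagram appears in
\cite[Section~2]{BF}. Gluing in a slice disk exterior along a solid torus is a standard device
in infection constructions; compare \cite{COT}. For a related way of tying knots into
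\emph{positive} bands, see Tru\"ol \cite{Truol}.

\subsection{Outline of Proof}
We call $L'$ a \emph{satellite of $L$ with companion $K$} if $L$ lies in the interior of an
unknotted solid torus $V\subset S^3$ and $L'=e(L)$, where $e\colon V\to S^3$ is an
orientation-preserving embedding that takes the zero-framed core of $V$ to the zero-framed
knot $K$. The substitution rule is as follows.

\begin{proposition}\label{prop:main}
There is a knot $K$ with Alexander polynomial one and the following property. Let $w$ be an
$n$-braid word with a negative letter $\sigma_{i,j}^{-1}$. Abbreviate $\sigma_{n+p,n+q}$ to
$[p,q]$, and let $w'$ be the $(n+13)$-braid word obtained by replacing this one letter with
\begin{equation}\label{eq:rule}
\begin{gathered}
{}[4,12]\,[11,13]\,[3,12]\,[1,8]\;\sigma_{j,n+7}\;[4,10]\,[3,9]\\
{}\cdot[8,13]\,[7,11]\,[6,10]\,[5,9]\,[1,6]\,[2,5]\;\sigma_{i,n+2}.
\end{gathered}
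\end{equation}
Then $\widehat{w'}$ is a satellite of $\widehat w$ with companion $K$.
\end{proposition}

We prove this in Section~\ref{sec:prop}. In Section~\ref{sec:thm} we use Freedman's theorem to
join a link to any such satellite by a concordance satisfying (i)--(iii). Applying the rule
once for each negative letter then gives Theorem~\ref{thm:main2}, and hence
Theorem~\ref{thm:main1}.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}
We use the standard picture $\Gamma(w)$ of an $n$-braid word $w$; see
Figure~\ref{fig:wires}(a). Draw $n$ vertical \emph{posts}, numbered from left to right. For
each letter $\sigma_{i,j}^{\pm1}$, in order from the bottom up, draw a \emph{wire} that leaves
post $i$ to the right, passes horizontally over the posts $i+1,\dots,j$, and hooks back to end
on the right side of post $j$. The hook turns up for a positive letter and down for a negative
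one.

Thickening $\Gamma(w)$ with the blackboard framing gives a surface with boundary $\widehat w$.
Indeed, the right edges of the posts, directed upwards, are the strands, and the left edges
close the braid. Each wire exchanges strands $i$ and $j$ in front of the strands between them,
by a crossing that is positive for an upward hook and negative for a downward one.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\begin{scope}
  \foreach \x in {0,1,2} {\draw[thick] (\x,0)--(\x,4);}
  \overseg{0}{2.25}{0.6}
  \draw[thick] (2.25,0.6) arc (-90:90:0.2) -- (2,1);
  \overseg[blue]{0}{1.25}{2.9}
  \draw[blue,thick] (1.25,2.9) arc (90:-90:0.2) -- (1,2.5);
  \node at (1,-0.6) {(a)};
\end{scope}
\begin{scope}[xshift=4.2cm]
  \foreach \x in {0,1,2} {\draw[thick] (\x,0)--(\x,4);}
  \overseg{0}{2.25}{0.6}
  \draw[thick] (2.25,0.6) arc (-90:90:0.2) -- (2,1);
  \overseg[blue]{0}{4}{3.1}
  \overseg[blue]{1}{4}{2.3}
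  \draw[blue,thick] (4,3.1) arc (90:-90:0.4);
  \draw[dashed] (3,1.7) rectangle (5,3.7);
  \node at (4,1.3) {$Q$};
  \node at (2.3,-0.6) {(b)};
\end{scope}
\begin{scope}[xshift=10.8cm]
  \draw[thick] (0,0.5)--(1.25,0.5) arc (-90:90:0.2) -- (1,0.9)--(1,1.7);
  \node at (2.1,0.7) {$0$};
  \draw[thick] (1,2.3)--(1,3.6);
  \overseg{0}{1.25}{3.2}
  \draw[thick] (1.25,3.2) arc (-90:90:0.2) -- (1,3.6);
  \node at (2.1,3.4) {$-1$};
  \node at (1,-0.6) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The graph $\Gamma(\sigma_{1,3}\sigma_{1,2}^{-1})$. (b) The negative wire pulled
out into a box $Q$. (c) An upward hook at an upper right corner and at a lower right corner,
with its contribution to the writhe.}
\label{fig:wires}
\end{figure}

A \emph{grid diagram} is a knot diagram made of horizontal and vertical segments, no two on a
common line, in which the horizontal segment is on top at every crossing. An \emph{upper right
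corner} is a point that is the right end of a horizontal segment and the top of a vertical
one. The other three types of corner are named likewise. For a grid diagram $D$ put
\[
f(D)=\operatorname{writhe}(D)-\#\{\text{upper right corners of }D\}.
\]

\begin{lemma}\label{lem:plug}
Let $D$ be a grid diagram of a knot $K$ with $f(D)=0$, and number its vertical segments
$0,\dots,r$ from left to right. Let $w$ be an $n$-braid word with a negative letter
$\sigma_{i,j}^{-1}$. Replace this letter by the word that lists the horizontal segments of $D$
from the bottom up, where a segment from vertical $p$ to vertical $q>p$ is recorded as
\begin{itemize}
\item $\sigma_{n+p,n+q}$ if $p>0$;
\item $\sigma_{j,n+q}$ if it is the lower of the two segments with $p=0$;
\item $\sigma_{i,n+q}$ if it is the upper one.
\end{itemize}
Then the closure of the resulting $(n+r)$-braid word $w'$ is a satellite of $\widehat w$ with
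companion $K$.
\end{lemma}

\begin{proof}
The wire of $\sigma_{i,j}^{-1}$ is a U-turn, with upper arm attached to post $i$ and lower arm
attached to post $j$. Pull the turn over the remaining posts into a box $Q$ to the right of
the whole picture, as in Figure~\ref{fig:wires}(b). Inside $Q$, replace the turn by $D$ with
its leftmost vertical deleted, joining the upper loose end to the upper arm and the lower one
to the lower arm. Then put a small upward hook at the right end of each horizontal segment of
$D$. At a lower right corner the hook adds no crossing, and at an upper right corner it adds
a negative curl; see Figure~\ref{fig:wires}(c). The deleted vertical had no crossings and no
right corners. So the new arc in $Q$ has knot type $K$ and writhe $f(D)=0$.

Let $B$ be a ball lying over $Q$, and let $V$ be the union of $\overline{S^3\setminus B}$ and a
thin tube around the old turn. This is an unknotted solid torus containing the old surface.
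Define $e\colon V\to S^3$ to be the identity outside $B$ and to lay the tube along the new arc,
matching blackboard framings. Both arcs have writhe zero, so $e$ takes the zero-framed core to
the zero-framed knot $K$. Thus the thickening of the new graph is bounded by the satellite
$e(\widehat w)$.

Finally, prolong the $r$ verticals in $Q$ to full-length posts, passing under the horizontal
segments. This only adds free ends to the graph, so it changes the thickening by an isotopy.
The graph is now $\Gamma(w')$.
\end{proof}

\begin{lemma}\label{lem:grid}
There is a grid diagram $D$ with $f(D)=0$ whose knot $K$ has Alexander polynomial one.
\end{lemma}

\begin{proof}
The construction is shown in Figure~\ref{fig:grid}. Let $C$ be the grid diagram of the trefoil
with successive corners
\[
(2,1),\ (6,1),\ (6,4),\ (4,4),\ (4,2),\ (1,2),\ (1,6),\ (3,6),\ (3,5),\ (5,5),\ (5,3),\ (2,3).
\]
It has three corners of each type. Its crossings are at $(2,2)$, $(4,3)$ and $(5,4)$, and all
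three are positive.

\emph{Double.} Fix $0<\epsilon<\frac12$, and let $C'$ be the translate of $C$ by
$(-\epsilon,\epsilon)$ with its orientation reversed. Keep horizontals above verticals, so that
the translation sweeps out an annulus bounded by $C\cup C'$. The two curves cross each other
twice, negatively, near each crossing of $C$. They cross once, positively, near each upper
right and each lower left corner, and nowhere else. These twelve crossings cancel. Hence
$\lk(C,C')=0$, and $C\cup C'$ has writhe $6$ and six upper right corners.

\emph{Clasp.} At the corner $(6,1)$ of $C$ and the adjacent corner of $C'$, detach the
horizontals from the verticals. Let the two horizontals end on the line $x=6-\frac\epsilon2$,
and join them along it. Let the two verticals end on the line $y=1+\frac\epsilon2$, and join
them along it. This cuts the annulus and clasps its two ends, adding two positive crossings
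and one upper right corner. Call the resulting knot $K$; it is the untwisted Whitehead double
of the trefoil. Changing one of the two new crossings undoes the clasp and leaves the boundary
of a disk. Smoothing that crossing gives back $C\cup C'$, which bounds an annulus and so has
Conway polynomial $\lk(C,C')\,z=0$. By the skein relation, $K$ has Conway polynomial one, and
hence Alexander polynomial one.

\emph{Step.} The diagram now has writhe $8$ and seven upper right corners. Raise the part of
its top segment that lies to the left of $x=\frac32$ to height $7$. This step adds one upper
right corner and changes neither the crossings nor the knot. The result $D$ has $f(D)=8-8=0$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\begin{scope}
  \foreach \x/\p/\q in {1/2/6,2/1/3,3/5/6,4/2/4,5/3/5,6/1/4}
    {\draw[thick] (\x,\p)--(\x,\q);}
  \foreach \p/\q/\h in {2/6/1,1/4/2,2/5/3,4/6/4,3/5/5,1/3/6}
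    {\overseg{\p}{\q}{\h}}
  \draw[thick,->] (3.5,1)--(4,1);
  \foreach \x/\y in {6/4,5/5,3/6} {\fill (\x,\y) circle (2pt);}
  \node at (3.5,0.3) {$C$};
\end{scope}
\begin{scope}[xshift=6.8cm]
  \foreach \x/\p/\q in {1/2/6,2/1/3,3/5/6,4/2/4,5/3/5,6/1.2/4}
    {\draw[thick] (\x,\p)--(\x,\q);}
  \foreach \x/\p/\q in {0.6/2.4/7,1.6/1.4/3.4,2.6/5.4/6.4,3.6/2.4/4.4,4.6/3.4/5.4,5.6/1.2/4.4}
    {\draw[blue,thick] (\x,\p)--(\x,\q);}
  \draw[red,thick] (5.8,1)--(5.8,1.4) (1.5,6.4)--(1.5,7);
  \foreach \p/\q/\h in {2/5.8/1,1/4/2,2/5/3,4/6/4,3/5/5,1/3/6}
    {\overseg{\p}{\q}{\h}}
  \foreach \p/\q/\h in {1.6/5.8/1.4,0.6/3.6/2.4,1.6/4.6/3.4,3.6/5.6/4.4,2.6/4.6/5.4,1.5/2.6/6.4}
    {\overseg[blue]{\p}{\q}{\h}}
  \overseg[red]{5.6}{6}{1.2}
  \overseg[red]{0.6}{1.5}{7}
  \draw[thick,->] (3.5,1)--(4,1);
  \draw[blue,thick,->] (4,1.4)--(3.5,1.4);
  \foreach \x/\y in {5.8/1.4,6/4,5.6/4.4,5/5,4.6/5.4,3/6,2.6/6.4,1.5/7}
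    {\fill (\x,\y) circle (2pt);}
  \node at (3.5,0.3) {$D$};
\end{scope}
\end{tikzpicture}
\caption{The trefoil $C$, and the diagram $D$ made from $C$ (black), its translate $C'$ (blue),
a clasp and a step (red). Dots mark the upper right corners.}
\label{fig:grid}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The verticals of the diagram $D$ just constructed lie at
\[
x=1-\epsilon,\ 1,\ \tfrac32,\ 2-\epsilon,\ 2,\ 3-\epsilon,\ 3,\ 4-\epsilon,\ 4,\
5-\epsilon,\ 5,\ 6-\epsilon,\ 6-\tfrac\epsilon2,\ 6.
\]
Number them $0,\dots,13$. From the bottom up, the horizontals join the pairs
\begin{gather*}
(4,12),\ (11,13),\ (3,12),\ (1,8),\ (0,7),\ (4,10),\ (3,9),\\
(8,13),\ (7,11),\ (6,10),\ (5,9),\ (1,6),\ (2,5),\ (0,2).
\end{gather*}
So the word that Lemma~\ref{lem:plug} substitutes for $\sigma_{i,j}^{-1}$ is \eqref{eq:rule}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:thm}
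We quote two standard results on topological $4$-manifolds.
\begin{itemize}
\item \emph{Freedman's theorem} (\cite[Theorem~1.13]{Freedman}, \cite[Theorem~11.7B and
Section~9.3]{FQ}). A knot $K\subset\partial B^4$ with Alexander polynomial one bounds a locally
flat disk in $B^4$ whose exterior $E$ has $\pi_1(E)\cong\Z$. The disk is the core
$D^2\times\{0\}$ of a tubular neighborhood $N=D^2\times D^2$, where
$N\cap\partial B^4=\partial D^2\times D^2$ and $E=\overline{B^4\setminus N}$.
\item \emph{The annulus theorem} \cite{Quinn}. If $B_0$ is a locally flat $4$-ball in the
interior of $B^4$, then $B^4\setminus\operatorname{int}B_0$ is homeomorphic to
$S^3\times[0,1]$.
\end{itemize}
For links $L$ and $L'$, write $L\preceq L'$ if there is a locally flat surface $A$ satisfying
(i)--(iii) of Theorem~\ref{thm:main2}.

\begin{proposition}\label{prop:concordance}
If $L'$ is a satellite of $L$ whose companion $K$ has Alexander polynomial one, then
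$L\preceq L'$.
\end{proposition}

\begin{proof}
Take $N$ and $E$ from Freedman's theorem. The sphere $\partial N$ is the union of the solid tori
\[
V=\partial D^2\times D^2=N\cap\partial B^4\qquad\text{and}\qquad T=D^2\times\partial D^2=N\cap E.
\]
Identify $S^3$ with $\partial N$, preserving orientation, so that $V$ is the solid torus in the
definition of the satellite. The parallel disks $D^2\times\{y\}$ are disjoint, so the product
framing of $V$ is the zero framing both in $\partial N$ and in $\partial B^4$. We may therefore
take $e$ to be the inclusion $V\subset\partial B^4$. Thus a single subset of $V$ is the link $L$
when viewed in $\partial N$, and the link $L'$ when viewed in $\partial B^4$.

Using scalar multiplication in $N=D^2\times D^2$, put
\[
Y=B^4\setminus\operatorname{int}\bigl(\tfrac12N\bigr)\cong S^3\times[0,1],\qquad
A=\bigl\{sx : x\in L,\ \tfrac12\le s\le1\bigr\}\subset Y.
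\]
Then $A$ is a locally flat concordance from $L$ to $L'$, which is (i). Its complement is
\[
X=\bigl((\partial N\setminus L)\times[\tfrac12,1]\bigr)\cup_T E.
\]
The core of $T$ is a meridian of the disk, so it generates $H_1(E)\cong\pi_1(E)\cong\Z$. Hence
$\pi_1(T)\to\pi_1(E)$ is an isomorphism. By van Kampen's theorem, so is
$\pi_1(\partial N\setminus L)\to\pi_1(X)$, which is (ii). By general position, every loop in
$\partial N\setminus L$ can be pushed off the core of $T$, and then into
$V\setminus L\subset\partial B^4\setminus L'$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The relation $\preceq$ is clearly reflexive, and it is also transitive. To see this, stack
concordances for $L_0\preceq L_1$ and $L_1\preceq L_2$. The complement $X$ is the union of the
two complements $X_1$ and $X_2$ along $S^3\setminus L_1$. The group $\pi_1(S^3\setminus L_1)$
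maps isomorphically to $\pi_1(X_2)$ and onto $\pi_1(X_1)$. So, by van Kampen's theorem,
$\pi_1(X_1)\to\pi_1(X)$ is an isomorphism and $\pi_1(X_2)\to\pi_1(X)$ is onto. Properties (ii)
and (iii) for $X$ follow.

By Alexander's theorem \cite{Alexander}, $L$ is the closure of an $n$-braid word $w_0$, say with
$t$ negative letters. Apply the rule \eqref{eq:rule} to one negative letter at a time. This gives
words $w_1,\dots,w_t$, where $w_k$ has $n+13k$ strands and $t-k$ negative letters. By
Propositions~\ref{prop:main} and~\ref{prop:concordance},
\[
L=\widehat{w_0}\preceq\widehat{w_1}\preceq\dots\preceq\widehat{w_t}.
\]
The link $L'=\widehat{w_t}$ is strongly quasipositive, and $L\preceq L'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} S.~Akbulut and R.~Matveyev, \emph{Exotic structures and adjunction inequality},
Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem{Alexander} J.~W. Alexander, \emph{A lemma on systems of knotted curves},
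Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 285--305.

\bibitem{BF} M.~Borodzik and P.~Feller, \emph{Up to topological concordance, links are strongly
quasipositive}, J. Math. Pures Appl. (9) \textbf{132} (2019), 273--279; arXiv:1802.02493.

\bibitem{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Structure in the classical knot
concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem{Freedman} M.~H. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds},
Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem{Quinn} F.~Quinn, \emph{Ends of maps. III. Dimensions $4$ and $5$},
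J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem{RudolphI} L.~Rudolph, \emph{Constructions of quasipositive knots and links. I},
in: Knots, braids and singularities (Plans-sur-Bex, 1982), Monogr. Enseign. Math. 31, Geneva,
1983, 233--245.

\bibitem{RudolphIII} L.~Rudolph, \emph{A characterization of quasipositive Seifert surfaces
(Constructions of quasipositive knots and links, III)}, Topology \textbf{31} (1992), 231--237.

\bibitem{RudolphIV} L.~Rudolph, \emph{Quasipositive annuli (Constructions of quasipositive knots
and links, IV)}, J. Knot Theory Ramifications \textbf{1} (1992), 451--466.

\bibitem{RudolphSlice} L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness},
Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

\bibitem{RudolphContact} L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and
``classical'' gauge theory}, Invent. Math. \textbf{119} (1995), 155--163.

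\bibitem{Truol} P.~Tru\"ol, \emph{Strongly quasipositive links are concordant to infinitely many
strongly quasipositive links}, arXiv:2210.06612.
\end{thebibliography}
\end{document}
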